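\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Rigged Hilbert Space Treatment of Arbitrary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
De la Madrid, Bohm and Gadella constructed a space $\bPhi$ of wave functions
for the square barrier potential at zero angular momentum. They obtained a Dirac
ket for each energy and proposed that their method extends to a large class of
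potentials. We consider all radial Hamiltonians that are bounded below and have
$rV(r)$ integrable on bounded intervals, for any angular momentum and any type
of spectrum. Each of them has a nuclear Rigged Hilbert Space with exactly one ket
at every point of the spectrum and none elsewhere. Its test space is dense in
$\bPhi$ and consists, in the energy representation, of the Schwartz functions on
the spectrum. Our main theorem states that this space is all of $\bPhi$ if and
only if the spectral measure obeys a power lower bound and the spectrum obeys a
Markov inequality. We show that this is the case for potentials that are
$O(r^{-2})$, for attractive long-range potentials such as that of the hydrogen
atom, and for periodic and Fibonacci arrays of barriers. It is not the case for
the repulsive Coulomb potential, where $\bPhi^\times$ has no ket at threshold. As
a by-product we obtain a spectral characterization of power-law bounds on
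transfer matrices.
\end{abstract}

\section{Introduction}

Dirac's formalism~\cite{Dirac} assigns an eigenket to each point of the spectrum
of an observable and expands states in those kets. When the spectrum is
continuous, the kets lie outside the Hilbert space $\cH$. The Rigged Hilbert
Space (RHS) of Gelfand and Maurin~\cite{Gelfand}, which Roberts, Antoine and Bohm
brought into Quantum Mechanics~\cite{RAB}, realizes them as functionals on a
smaller space of wave functions.

The general theory gives less than Dirac asked for, since the Nuclear Spectral
theorem provides kets only for \emph{almost every} energy. The same is true of
the expansions of Schr\"odinger operators in polynomially bounded
eigenfunctions, which recover the spectrum only as the closure of a set of
generalized eigenvalues~\cite{BS}. Riggings whose generalized eigenvalues match
the spectrum are called tight~\cite{tight}. One can also build riggings directly
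from a spectral representation~\cite{GG}, but this alone says nothing about the
wave functions in position space.

De la Madrid, Bohm and Gadella~\cite{MBG} started from position space instead.
For the square barrier at zero angular momentum they took the space $\bPhi$ of
those $\varphi$ for which every $(1+r)^nH^m\varphi$ is square integrable. Using
the explicit eigenfunctions, they constructed a ket $|E\rangle\in\bPhi^\times$
for each $E$ in the spectrum and proved the Dirac basis vector expansion. The
method was then applied to other piecewise constant potentials~\cite{Madrid}.
(A different model of the hydrogen atom, with a test space coming from
representation theory, has appeared recently~\cite{BernSub}.) Two questions are
left open in~\cite{MBG,Madrid}. The class of potentials for which the method
works is not determined. Also, the energy representation of $\bPhi$ is defined as
the image of $\bPhi$ under a unitary map, and that image is not identified.

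The second question has a counterpart in harmonic analysis. There, Schwartz
functions of an operator are known to have Schwartz kernels~\cite{Hul}. The
converse has been proved for symmetric spaces~\cite{Anker}, for the smooth
Sturm--Liouville operators of Ch\'ebli--Trim\`eche type~\cite{BX}, and for
certain Gelfand pairs and sub-Laplacians~\cite{Ricci}. These proofs rely on group
structure or on regularity of the coefficients. For rough Schr\"odinger
operators, power-law bounds on transfer matrices are known to imply power lower
bounds on the spectral measure~\cite{DT}. We know of no earlier necessary and
sufficient condition in either problem.

We answer both questions for general radial potentials. We first construct a
tight nuclear RHS for every such potential (Theorem~\ref{T1}). This step uses
standard finite propagation speed methods~\cite{CGT}. The main result,
Theorem~\ref{T2}, decides exactly when the test space of this RHS is $\bPhi$.
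Theorem~\ref{T3} applies the criterion to concrete potentials. The use of a
Markov inequality to turn rapid approximation into smoothness goes back to
Paw\l ucki, Ple\'sniak and Zeriahi~\cite{Ples}, who treated polynomials on
compact sets. Their inequality bounds derivatives, and it fails as soon as the
set has an isolated point. (For extension operators on sets with isolated points,
see~\cite{FJW}.) We need to allow infinitely many bound states, so we use a
two-point inequality instead. The key step, Proposition~\ref{P:dich}, shows that
this weaker inequality is enough.

The results are stated in Section~\ref{sec:main} and proved in the appendices.

\section{Sturm--Liouville Theory Applied to an Arbitrary Radial Potential}
\label{sec:main}

\subsection{The Hamiltonian and Its Diagonalization}
\label{sec:ham}

We set $\hbar=2m=1$, fix an angular momentum $l\in\{0,1,2,\dots\}$, and consider
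\begin{equation}
 h=-\frac{d^2}{dr^2}+W(r),\qquad W(r)=\frac{l(l+1)}{r^2}+V(r),
\end{equation}
where $V$ is real and $\int_0^Rr|V(r)|\,dr<\infty$ for all $R$. In
$\cH=L^2([0,\infty),dr)$, let $H$ be $h$ on the domain
\[
 \cD(H)=\{f\in\cH\mid f,f'\text{ locally absolutely continuous on }(0,\infty),\
 hf\in\cH,\ f(0)=0\}.
\]
Our only other assumption is that $H$ is bounded below on the functions of
bounded support. Then $H$ is self-adjoint and bounded below. Adding a constant to
$V$, we arrange that
\[
 K:={\rm Sp}(H)\subset[1,\infty).
\]

Let $\chi_z(r)=\chi(r;z)$ be the solution of $h\chi=z\chi$ that behaves like
$r^{l+1}$ at the origin. For $f\in\cH$ of bounded support, put
\begin{equation}
 \widehat f(z)=\int_0^\infty\chi(r;z)f(r)\,dr,\qquad z\in\mathbb C .
\end{equation}
There is a measure $\rho$ with support $K$ such that $f\mapsto\widehat f$ extends
to a unitary operator $U:\cH\to L^2(K,d\rho)$, and $UHU^{-1}$ is multiplication
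by $E$ (see Appendix~\ref{A:SL}).

We write $\|f\|_R$ for the norm of $L^2([0,R],dr)$, and $|F|_K=\sup_K|F|$. The
letters $c,C,N$ denote positive constants that may depend on $V$ and $l$ and may
change from line to line.

\subsection{Construction of the Rigged Hilbert Space}

Let $\cD=\bigcap_m\cD(H^m)$. The space of Ref.~\cite{MBG} is the Fr\'echet
space\footnote{This is how $\cD$ is defined in~\cite{MBG}. That paper also
describes $\cD$ by requiring $\varphi$ and its derivatives to vanish at the edges
of the barrier. Those conditions give a smaller space, because $\cD$ is a core of
$H$ and point evaluations are continuous in the graph norm. We use the
definition.}
\begin{equation}
 \bPhi=\{\varphi\in\cD\mid \|\varphi\|_{n,m}:=\|(1+r)^nH^m\varphi\|<\infty,\
 n,m=0,1,2,\dots\}.
\end{equation}
Let $\cD_R$ consist of the $\varphi\in\cD$ that vanish for $r>R$, and let
$\cD_c=\bigcup_R\cD_R$. However fast $\chi_E$ grows, we can define a ket on
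$\cD_c$ by
\begin{equation}
 \langle\varphi|E\rangle=\int_0^\infty\overline{\varphi(r)}\,\chi(r;E)\,dr,
 \qquad \langle E|\varphi\rangle=\overline{\langle\varphi|E\rangle}.
 \label{ket}
\end{equation}
Let $\cS(K)$ be the space of restrictions to $K$ of Schwartz functions on $\bR$,
with the quotient topology. We put $\bPsi=U^{-1}\cS(K)$.

\begin{theorem}\label{T1}
For every Hamiltonian of Section~\ref{sec:ham} the following hold.
\begin{enumerate}
\item[(i)] $\bPsi$ is a nuclear Fr\'echet space on which $H$ and $e^{-itH}$ act
continuously. We have $\cD_c\subset\bPsi\subset\bPhi\subset\cH$. The last two
inclusions are continuous, and $\cD_c$ is dense in all three spaces.
\item[(ii)] For every $E\in K$, the functional~\eqref{ket} extends uniquely to a
nonzero $|E\rangle\in\bPsi^\times$, and $H^\times|E\rangle=E|E\rangle$. For all
$\varphi,\psi\in\bPsi$, $r>0$ and $m=0,1,\dots$,
\begin{equation}
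 \varphi(r)=\int_K\chi(r;E)\langle E|\varphi\rangle\,d\rho(E),\qquad
 (\varphi,H^m\psi)=\int_KE^m\langle\varphi|E\rangle\langle E|\psi\rangle\,
 d\rho(E),
 \label{dirac}
\end{equation}
and both integrals converge absolutely.
\item[(iii)] Every eigenvector of $H^\times$ in $\bPsi^\times$, with real or
complex eigenvalue, is a multiple of one of these kets.
\item[(iv)] The ket $|E\rangle$ extends continuously to $\bPhi$ if and only if
$\|\chi_E\|_R=O(R^N)$ for some $N$. Up to multiples, $H^\times$ has no other
eigenvectors in $\bPhi^\times$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{A:RHS}. The kets are normalized with respect to
$\rho$, because $\delta$-normalization makes no sense for singular spectrum.

\subsection{Energy Representation of $\bPhi$}

The space $\bPsi$ always supports Dirac's formalism, whereas $\bPhi$ has explicit
norms in position space. We now decide when the two coincide.

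We say that $\rho$ obeys a \emph{power lower bound} if, for some $c$ and $N$,
\begin{equation}
 \rho([E-\varepsilon,E+\varepsilon])\ge c\,(\varepsilon/E)^N,
 \qquad E\in K,\quad 0<\varepsilon\le1 .
 \label{low}
\end{equation}
Let $\cB_R$ be the space of entire functions $F$ such that
$|F(k^2)|\le C_Fe^{R|{\rm Im}\,k|}$ for all $k\in\mathbb C$. We say that $K$
obeys a \emph{Markov inequality} if, for some $C$, $N$ and $\alpha\in(0,1]$,
\begin{equation}
 |F(E)-F(E')|\le C(R+E)^N|E-E'|^\alpha\,|F|_K
 \label{markov}
\end{equation}
for all $R\ge1$, all $F\in\cB_R$ and all $E,E'\in K$ with $|E-E'|\le1$. This is a
property of the set $K$ alone.

\begin{theorem}\label{T2}
For every Hamiltonian of Section~\ref{sec:ham} the following are equivalent.
\begin{enumerate}
\item[(A)] $U\bPhi=\cS(K)$, that is, $\bPhi=\bPsi$.
\item[(B)] For each $\varphi\in\bPhi$, $U\varphi$ agrees $\rho$-almost everywhere
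with a bounded, uniformly H\"older continuous function on $K$. The exponent may
depend on $\varphi$.
\item[(C)] $\rho$ obeys a power lower bound and $K$ obeys a Markov inequality.
\item[(D)] There are $C,N$ with the following property. For $E\in K$ and
$R\ge1$, put $M=C(R+E)^N$. Then at least one of these statements holds:
\begin{enumerate}
\item[(D1)] $\|\chi_z\|_R\le M$ for all complex $z$ with $|z-E|\le1/M$;
\item[(D2)] $\|\chi_E\|_R\le M$, and $K\cap[E-1/M,E+1/M]=\{E\}$.
\end{enumerate}
\end{enumerate}
In that case $U:\bPhi\to\cS(K)$ is a topological isomorphism, Theorem~\ref{T1}
holds with $\bPhi$ in place of $\bPsi$, and $\langle\varphi|E\rangle$ is given by
the absolutely convergent integral~\eqref{ket} for all $\varphi\in\bPhi$ and
$E\in K$.
\end{theorem}

The proof is in Appendix~\ref{A:energy}. Condition (C) involves only spectral
data, while (D) can be checked from the differential equation. The implication
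(B)$\Rightarrow$(A) says that if all wave functions are H\"older continuous in
the energy, then all of them are smooth.

In the usual setting of scattering theory the Markov inequality is automatic.

\begin{corollary}\label{C1}
Let $K$ be the union of a half-line and a finite set. Then (A) is equivalent to
each of the following: the bound~\eqref{low}; a bound
$\|\chi_E\|_R\le C(R+E)^N$ for $E\in K$, $R\ge1$; the inclusion
$U\bPhi\subset L^\infty(K,d\rho)$.
\end{corollary}

We also obtain a converse to the spectral lower bounds of Ref.~\cite{DT}.

\begin{corollary}\label{C2}
Let $l=0$, let $V$ be bounded, and suppose that $K$ has no isolated points. Let
$T(r;E)$ be the transfer matrix from $0$ to $r$. Then a bound
$\|T(r;E)\|\le C(r+E)^N$ holds for all $r\ge0$ and $E\in K$ if and only if $\rho$
obeys a power lower bound and $K$ obeys a Markov inequality.
\end{corollary}

\subsection{Potentials to Which the Criterion Applies}
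\label{sec:ex}

In this subsection and in Appendix~\ref{A:ex} we do not shift the energy. A shift
changes none of the spaces $\bPhi$, $\bPsi$, $\cB_R$. One only has to read
$1+|E|$ for $E$ in the weights.

\begin{theorem}\label{T3}
Let $V$ be real, with $rV(r)$ integrable on bounded intervals. Then
$U\bPhi=\cS(K)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $l$ is arbitrary and $\int_0^Rr|V(r)|\,dr=O(\log R)$ as $R\to\infty$;
\item[(b)] $l$ is arbitrary and $V(r)=-Zr^{-\beta}+O(r^{-1-\beta/2})$ as
$r\to\infty$, with $Z>0$ and $0<\beta<2$;
\item[(c)] $l=0$ and $V$ is bounded and periodic;
\item[(d)] $l=0$ and $V=V_0v_n$ on $[n-1,n)$, where $V_0>0$ and
$v_1v_2\ldots=10110101\ldots$ is the Fibonacci word.
\end{enumerate}
On the other hand, suppose that $V\ge0$, and that $V(r)\to0$ and
$r^2V(r)\to\infty$ as $r\to\infty$. Then $0\in K$, but $H^\times$ has no
eigenvector in $\bPhi^\times$ with eigenvalue $0$. In particular
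$\bPhi\ne\bPsi$.
\end{theorem}

Case (a) allows zero-energy resonances and infinitely many bound states. Case (b)
contains the hydrogen atom. In case (d) the whole-line operator has a Cantor
spectrum of measure zero~\cite{DFG}. For a nonnegative potential with tail
$r^{-\beta}$, $\beta>0$, the method of Ref.~\cite{MBG} gives a ket at every
energy exactly when $\beta\ge2$. For the repulsive Coulomb potential it therefore
fails, while $\bPsi$ still supplies all the kets.

Consider now the square barrier of height $V_0>0$ on $(a,b)$. The spectral
density computed in~\cite{MBG} reads, in our normalization,
\[
 \rho'(E)=\frac{\sqrt E}{\pi\Delta(E)},\qquad
 \Delta(E)=E\chi(b;E)^2+\chi'(b;E)^2 .
\]
The function $\Delta$ is entire. On $[0,\infty)$ it is positive, tends to $1$,
and has polynomially bounded derivatives. Hence $\Delta^{\pm1/2}$ are multipliers
of $\cS([0,\infty))$. The $\delta$-normalized wave functions of~\cite{MBG} are
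$\sqrt{\rho'}\,U\varphi$. By case (a) they form the space
\begin{equation}
 \widehat\bPhi=E^{1/4}\,\cS([0,\infty)),
\end{equation}
whatever the values of $a$, $b$ and $V_0$.

Neither half of condition (C) implies the other, and (C) can hold when there is
an interval of dense point spectrum (see Proposition~\ref{P:GL} of
Appendix~\ref{A:ex}).

\section{Conclusion}

Every radial Hamiltonian of Section~\ref{sec:ham} generates a chain
\[
 \bPsi\subset\bPhi\subset\cH\subset\bPhi^\times\subset\bPsi^\times .
\]
The outer triplet is nuclear and has exactly one ket for each point of the
spectrum. The inner triplet is that of Ref.~\cite{MBG}. The two coincide
precisely when~\eqref{low} and~\eqref{markov} hold. For a given potential one can
thus proceed without solving the Schr\"odinger equation:
\begin{enumerate}
\item Define the kets on $\cD_c$ by means of the regular solution, and extend
them to $\bPsi$.
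\item Test condition (C) or condition (D).
\item If it holds, $\bPsi$ is described in position space by the norms
$\|\cdot\|_{n,m}$. If it fails, those norms admit wave functions that are
unbounded or not uniformly H\"older continuous in the energy.
\end{enumerate}
We have worked with one partial wave at a time. We make no claim about uniformity
in $l$ or about potentials without spherical symmetry.

\appendix

\section{Results from Sturm--Liouville Theory}
\label{A:SL}

We use the following known facts.

\smallskip\noindent
{\bf Fact 1} (\cite{KST1}, Lemma~2.2 and the theorem that follows it). The
solution $\chi(r;z)$ exists, is entire in $z$, and is real for real $z$. It
satisfies the boundary condition of $H$ at the origin, and
\begin{equation}
 |\chi(r;k^2)|+r|\chi'(r;k^2)|\le C_R\,r^{l+1}e^{r|{\rm Im}\,k|},\qquad
 0<r\le R,\quad k\in\mathbb C .
 \label{chi}
\end{equation}

\noindent
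{\bf Fact 2} (\cite{Hartman}). If $h$ is bounded below, it is in the limit point
case at infinity. Hence $H$ is self-adjoint.

\smallskip\noindent
{\bf Fact 3} (\cite{GZ}). There is a measure $\rho$ with support $K$ for which
$U$ is unitary and diagonalizes $H$. The inverse is
$U^{-1}F=\int\chi_EF(E)\,d\rho(E)$, with convergence in $\cH$.

\smallskip
By~\eqref{chi}, $\widehat f\in\cB_R$ whenever $f$ vanishes for $r>R$. The
function $y=\chi_E/r^{l+1}$ solves
\[
 y(r)=1+\frac1{2l+1}\int_0^rs\bigl(1-(s/r)^{2l+1}\bigr)(V(s)-E)\,y(s)\,ds ,
\]
so $|y(r)-1|\le\exp\bigl(\int_0^rs|V-E|\,ds\bigr)-1$. In particular $y(r)\ge1/2$
when $1\le E\le x$ and $r\le cx^{-1/2}$.

Put $f_\varepsilon=(l+2)\varepsilon^{-l-2}\one_{[0,\varepsilon]}$. As
$\varepsilon\to0$, $\widehat f_\varepsilon\to1$ pointwise and boundedly on $K$.
For $\varepsilon=cx^{-1/2}$ we have $\widehat f_\varepsilon\ge1/2$ on $[1,x]$,
and so $\rho([1,x])\le4\|f_\varepsilon\|^2$. Thus
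\begin{equation}
 \rho([1,x])\le Cx^{l+3/2},\qquad \|\chi_E\|_1^2\ge cE^{-l-3/2}\qquad(x,E\ge1).
 \label{growth}
\end{equation}

Let $\zeta$ be real, smooth, and constant near $0$ and near $\infty$. If
$u\in\cD(H)$ and $E$ is real, then $\zeta u\in\cD(H)$, and integration by parts
gives
\begin{equation}
 (\zeta u,(H-E)\zeta u)={\rm Re}\,(\zeta^2u,(H-E)u)+\|\zeta'u\|^2 .
 \label{ims}
\end{equation}

\section{Construction of the RHS}
\label{A:RHS}

The first proposition is standard~\cite{CGT}. We include a proof because our
potentials are rough.

\begin{proposition}\label{P:speed}
If $f\in\cH$ vanishes for $r>R$, then $\cos(t\sqrt H)f$ vanishes for $r>R+|t|$.
\end{proposition}

\begin{proof}
Let $g$ vanish for $r<R+d'$, and let $0<d<d'$ and $\kappa>0$. Choose a smooth
$\xi$ with $0\le\xi'\le\kappa$, $\xi=0$ on $[0,R]$ and $\xi=\kappa d$ on
$[R+d',\infty)$. Put $u=(H+\kappa^2)^{-1}f$. Since $H\ge1$, Eq.~\eqref{ims} with
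$\zeta=e^\xi$ and $E=-\kappa^2$ gives $\|e^\xi u\|\le\|f\|$. Therefore
\[
 \Bigl|\int_0^\infty e^{-\kappa t}(g,\cos(t\sqrt H)f)\,dt\Bigr|
 =\kappa|(g,u)|\le\kappa e^{-\kappa d}\|f\|\,\|g\| .
\]
By the Phragm\'en--Lindel\"of theorem, a bounded continuous function whose
Laplace transform obeys such a bound vanishes on $[0,d]$.
\end{proof}

Let $\cP_R$ consist of the $F\in\cB_R$ that decay faster than any power as
$E\to+\infty$. By the Paley--Wiener theorem, these are the functions
$F(k^2)=\int a(t)\cos(kt)\,dt$ with $a$ smooth, even and supported in $[-R,R]$.
Their restrictions to $K$ lie in $\cS(K)$. By Proposition~\ref{P:speed}, $F(H)$
moves the right end of a support by at most $R$.

We fix one such function $G$, with $a\ge0$ supported in $[-\frac12,\frac12]$ and
$\int a=1$. Then
\begin{equation}
 |G(w)-1|\le\cosh(2^{-1/2})-1<\tfrac12\qquad\text{for }|w|\le2 .
 \label{G}
\end{equation}
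For $E\ge1$ we write $G_E(z)=G(z/E)$. This function belongs to $\cP_1$.

\begin{proposition}\label{P:PW}
$U\cD_R$ is the set of restrictions to $K$ of the functions in $\cP_R$. Moreover,
for $F\in\cP_1$,
\begin{equation}
 \|(1+r)^nF(H)f\|\le2^n|F|_K\,\|(1+r)^nf\| .
 \label{weight}
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi\in\cD_R$. Let $\zeta$ be a smooth function of bounded support that
equals $1$ on $[0,R+1]$. Then $\zeta\chi_{\bar z}\in\cD(H)$, and the symmetry of
$H$ gives $\widehat{H\varphi}(z)=z\widehat\varphi(z)$. Hence
$z^m\widehat\varphi\in\cB_R$ for all $m$, so $\widehat\varphi\in\cP_R$.

Conversely, let $F\in\cP_R$. By~\eqref{growth}, $U^{-1}F\in\cD$. By dominated
convergence, $U^{-1}F=\lim_{\varepsilon\to0}F(H)f_\varepsilon$, and
$F(H)f_\varepsilon$ vanishes for $r>R+\varepsilon$.

For $F\in\cP_1$ and $u=F(H)f$ we have
$\|\one_{r>s+1}u\|\le|F|_K\|\one_{r>s}f\|$ for $s>0$. Thus
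\[
 \|(1+r)^nu\|^2\le2^{2n}\|u\|^2+\int_0^\infty\|\one_{r>s+1}u\|^2\,d(2+s)^{2n}
 \le|F|_K^2\,\|(2+r)^nf\|^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) The space $\cS(K)$ is the quotient of $\cS(\bR)$ by a closed subspace, so it
is a nuclear Fr\'echet space. It injects into $L^2(K,d\rho)$ by~\eqref{growth}
and because ${\rm supp}\,\rho=K$. Multiplication by $E$ and by $e^{-itE}$ is
continuous on it. Proposition~\ref{P:PW} gives $\cD_c\subset\bPsi$.

For $g\in\cS(\bR)$ write $g(k^2)=\int a(t)\cos(kt)\,dt$, where $a\in\cS(\bR)$ is
even and depends continuously on $g$. Let $\vartheta$ be smooth, even, supported
in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Replacing $a(t)$ by
$\vartheta(t/R)a(t)$ defines $g_R\in\cP_R$. For every $n$, each Schwartz seminorm
of $k\mapsto(g-g_R)(k^2)$ is at most $R^{-n}$ times a continuous seminorm of $g$.
Hence $g_R\to g$ in $\cS(K)$, and $\cD_c$ is dense in $\bPsi$. Furthermore,
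Proposition~\ref{P:PW} and~\eqref{growth} give
\[
 \|\one_{r>R}H^mU^{-1}g\|\le\|E^m(g-g_R)\|_{L^2(\rho)}\le R^{-n}p_{n,m}(g),
 \qquad R\ge1,
\]
with continuous seminorms $p_{n,m}$. So $U^{-1}:\cS(\bR)\to\bPhi$ is continuous.

Let $\varphi\in\bPhi$. Then $G_R(H)\one_{[0,R]}\varphi\in\cD_c$. As
$R\to\infty$, Eq.~\eqref{weight} gives
\[
 \|G_R(H)\one_{r>R}\varphi\|_{n,m}\le C_{n,m}R^m\|(1+r)^n\one_{r>R}\varphi\|
 \to0 .
\]
The vectors $\psi_R=G_R(H)\varphi-\varphi$ are bounded in $\bPhi$
by~\eqref{weight}, and $H^m\psi_R\to0$ in $\cH$. The Cauchy--Schwarz inequality
\begin{equation}
 \|\psi\|_{n,m}^2\le\|H^m\psi\|\,\|\psi\|_{2n,m}
 \label{interp}
\end{equation}
shows that $\psi_R\to0$ in $\bPhi$. Hence $\cD_c$ is dense in $\bPhi$. The same
approximants converge in $\cH$ for any $\varphi\in\cH$.

(ii) On $\cD_c$, the functional~\eqref{ket} is
$\varphi\mapsto\overline{\widehat\varphi(E)}$. Evaluation at $E\in K$ is
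continuous and nonzero on $\cS(K)$, and it is an eigenfunctional of
multiplication by the energy. Eq.~\eqref{dirac} follows from Fact~3.
By~\eqref{chi} and~\eqref{growth} the integrals converge absolutely, the first
one locally uniformly in $r$.

(iii) Let $H^\times F=zF$. The tempered distribution
$\tau(g)=\overline{\langle U^{-1}g|F\rangle}$ satisfies $(x-\bar z)\tau=0$. So
$\tau=0$ unless $z$ is real, and then $\tau$ is a multiple of $\delta_z$. Since
$\tau$ annihilates the functions that vanish on $K$, $\tau\ne0$ forces $z\in K$.

(iv) Sufficiency follows from
\begin{equation}
 \int_0^\infty|\varphi\chi_E|\,dr\le\sum_{R=1}^\infty\|\chi_E\|_R\,
 \|\one_{[R-1,R)}\varphi\| .
 \label{abs}
\end{equation}
For necessity, let $f$ vanish for $r>R$ and put $\varphi=G_E(H)f\in\cD_{R+1}$.
Then $\widehat\varphi(E)=G(1)\widehat f(E)$ and
$\|\varphi\|_{n,m}\le C_{E,m}(R+2)^n\|f\|$. If $|E\rangle$ is continuous for the
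topology of $\bPhi$, we get $|\widehat f(E)|\le C_E(R+2)^n\|f\|$ for some $n$.
This means that $\|\chi_E\|_R\le C_E(R+2)^n$. The last assertion follows from
(iii) and the density of $\bPsi$ in $\bPhi$.
\end{proof}

\section{Energy Representation of the RHS}
\label{A:energy}

We prove (A)$\Rightarrow$(B)$\Rightarrow$(C)$\Rightarrow$(D)$\Rightarrow$(A). The
first implication is obvious. Fix $\theta\in C_c^\infty((-1,1))$ with
$\theta\ge0$ and $\sum_{i\in\mathbb Z}\theta(x-i)=1$. Note that $\theta(0)=1$.

\begin{proposition}\label{P:BC}
(B) implies (C).
\end{proposition}

\begin{proof}
For $q=1,2,\dots$, let $Z_q$ be the set of $\varphi\in\bPhi$ for which $U\varphi$
has a representative $f$ on $K$ with $|f|_K\le q$ and
$|f(E)-f(E')|\le q|E-E'|^{1/q}$ whenever $|E-E'|\le1$. These sets are absolutely
convex, they are closed by the Arzel\`a--Ascoli theorem, and they cover $\bPhi$.
By Baire's theorem one of them is a neighborhood of $0$. Continuous
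representatives are unique, since ${\rm supp}\,\rho=K$. Hence there are
$\alpha,n,m$ such that
\begin{equation}
 |U\varphi|_K+\sup_{\substack{E,E'\in K\\0<|E-E'|\le1}}
 \frac{|U\varphi(E)-U\varphi(E')|}{|E-E'|^\alpha}
 \le C\sum_{j\le m}\|\varphi\|_{n,j},\qquad\varphi\in\bPhi .
 \label{baire}
\end{equation}

Let $E\in K$ and $I=[E-\varepsilon,E+\varepsilon]$, and put
$\varphi=U^{-1}\theta((\cdot-E)/\varepsilon)$. By Theorem~\ref{T1}(i),
$\|\varphi\|_{2n,j}\le C(E/\varepsilon)^N$ for $j\le m$. Also
$\|H^j\varphi\|\le(2E)^j\rho(I)^{1/2}$. Eqs.~\eqref{interp} and~\eqref{baire}
give $1\le C\rho(I)^{1/4}(E/\varepsilon)^N$, which is~\eqref{low}.

Next let $F\in\cB_R$ and $\varphi=U^{-1}(FG_E)$. Since $FG_E\in\cP_{R+1}$, we
have $\varphi\in\cD_{R+1}$. For $j\le m$, Eq.~\eqref{growth} yields
\[
 \|\varphi\|_{n,j}\le(R+2)^n|F|_K\,\|x^jG_E(x)\|_{L^2(\rho)}
 \le C(R+E)^N|F|_K .
\]
Thus~\eqref{baire} bounds the H\"older norm of $FG_E$ on $K$. By~\eqref{G},
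$1/G_E$ is bounded and Lipschitz on $[E-1,E+1]$, uniformly in $E$. This
proves~\eqref{markov}.
\end{proof}

\begin{proposition}\label{P:dich}
Let $K$ obey~\eqref{markov}. There are $c_1\in(0,1)$ and $N_1$ with the following
property. For $R\ge1$ and $E\in K$, put $\delta(R,E)=c_1(R+E)^{-N_1}$. Then
either $E$ is the only point of $K$ within distance $\delta(R,E)$ of $E$, or
\begin{equation}
 |F(z)|\le2|F|_K\qquad\text{for all }F\in\cB_R\text{ and all complex $z$ with }
 |z-E|\le\delta(R,E).
 \label{disc}
\end{equation}
\end{proposition}

\begin{proof}
Take $c_1\le1/32$, and put $\lambda=8\delta(R,E)\le1/4$ and
$J=K\cap[E-\lambda,E+\lambda]$. We assume that $J$ has at least two points and
prove~\eqref{disc}. The operator $DF(z)=(F(z)-F(E))/(z-E)$ maps $\cB_R$ into
itself. We claim that
\begin{equation}
 |DF|_K\le(4/\lambda)\,|F|_K,\qquad F\in\cB_R .
 \label{claim}
\end{equation}
If so, then $|F^{(j)}(E)|/j!=|D^jF(E)|\le(4/\lambda)^j|F|_K$ for all $j$, and
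summing the Taylor series gives~\eqref{disc}.

Suppose that~\eqref{claim} fails. Normalize $F$ so that $Q=DF$ has $|Q|_K=1$.
Then $|F|_K<\lambda/4$, and
\[
 |Q(t)|\le\frac{\lambda}{2|t-E|}<\frac12,\qquad t\in K\setminus J .
\]
So $|Q(t_0)|=1$ for some $t_0\in J$. Let $t_1$ be a point of $J$ farthest from
$t_0$. Put $d=|t_1-t_0|\in(0,2\lambda]$ and $j=\lceil\log_2(1/d)\rceil\ge1$, and
define
\[
 P(z)=(z-t_1)\,Q(z)^j .
\]
Since $(z-t_1)Q=F-F(E)+(E-t_1)Q\in\cB_R$, we have $P\in\cB_{jR}$. On $J$ we have
$|P|\le2d$. On $K\setminus J$ we have $|t-t_1|\le2|t-E|$, so
$|P|\le\lambda2^{1-j}\le2d$. Also $|P(t_0)-P(t_1)|=d$. Applying~\eqref{markov} to
$P$ gives
\[
 d\le C\,(2j(R+E))^N\,d^\alpha\cdot2d .
\]
The quantity $j^Nd^{\alpha/2}$ is bounded for $0<d\le1/2$. Hence
$1\le C'(R+E)^N\lambda^{\alpha/2}$, where $C'$ depends only on the constants
in~\eqref{markov}. This is false if $N_1=2N/\alpha$ and $c_1$ is small enough.
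\end{proof}

\begin{proposition}
(C) implies (D).
\end{proposition}

\begin{proof}
Fix $E\in K$ and $R\ge1$. Let $f$ vanish for $r>R$, with $\|f\|=1$, and put
$Y=\widehat f\,G_E\in\cP_{R+1}$. The maximum $|Y|_K$ is attained at some
$t\in K$. Let $\delta=\delta(R+1,t)$ and $I=[t-\delta/6,t+\delta/6]$.

We have $|Y|\ge|Y|_K/2$ on $K\cap I$. This is trivial in the first alternative of
Proposition~\ref{P:dich}. In the second, it follows from Schwarz's lemma, which
gives $|Y(z)-Y(t)|\le3|Y|_K|z-t|/\delta$. Since $\int|\widehat f|^2d\rho=1$, we
obtain for every $q$
\[
 \tfrac12|Y|_K\,\rho(I)^{1/2}\le\sup_{K\cap I}|G_E|\le C_q(1+t/E)^{-q}.
\]
By~\eqref{low}, there is an $N_2$ such that
\[
 \rho(I)^{-1/2}\le C(R+t)^{N_2}\le C(R+E)^{N_2}(1+t/E)^{N_2}.
\]
Taking $q=N_2$, we get $|Y|_K\le C(R+E)^{N_2}$.

Now apply Proposition~\ref{P:dich} at $(R+1,E)$. Which alternative holds does not
depend on $f$. By~\eqref{G}, we always have $|\widehat f(E)|\le2|Y|_K$. In the
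second alternative we also have $|\widehat f(z)|\le4|Y|_K$ for
$|z-E|\le\delta(R+1,E)$. Since $\|\chi_z\|_R=\sup_f|\widehat f(z)|$, the first
alternative gives (D2) and the second gives (D1).
\end{proof}

\begin{proposition}
(D) implies (A).
\end{proposition}

\begin{proof}
Both (D1) and (D2) remain true when $M$ is increased. Fix integers $n,R\ge1$ and
put $M=C(R+n+1)^N\ge1$ and $\theta_i(x)=\theta(4Mx-i)$. The support of $\theta_i$
has diameter less than $1/(2M)$. Keep only those $i$ for which this support
contains a point of $K\cap[n-1,n+1]$, and choose such a point $E_i$.

Let $f$ vanish for $r>R$. Put $P_i=\widehat f$ if (D1) holds at $E_i$. Otherwise
let $P_i$ be the constant $\widehat f(E_i)$; in this case $E_i$ is the only point
of $K$ in ${\rm supp}\,\theta_i$. The smooth function
$X_{n,R}f=\sum_i\theta_iP_i$ then equals $\widehat f$ on $K\cap[n-1,n+1]$.
Cauchy's estimates give
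\[
 \sup_\bR|(X_{n,R}f)^{(j)}|\le C_jM^{j+1}\|f\| .
\]

For $\varphi\in\bPhi$, put
$X_n\varphi=\sum_{R\ge1}X_{n,R}(\one_{[R-1,R)}\varphi)$. The norms
$\|\one_{[R-1,R)}\varphi\|$ decay faster than any power of $R$. So the series
converges uniformly with all its derivatives, and
$|(X_n\varphi)^{(j)}|\le C_j(\varphi)\,n^{N(j+1)}$. Since $U$ is continuous,
$X_n\varphi=U\varphi$ holds $\rho$-almost everywhere on $[n-1,n+1]$.

It remains to obtain decay in the energy. The functions
\[
 g_{n,m}(x)=\theta(x-n)\,x^{-m}\,(X_nH^m\varphi)(x)
\]
equal $\theta(x-n)U\varphi(x)$ $\rho$-almost everywhere, for every $m$. They
satisfy $|g_{n,m}^{(j)}|\le A_{j,m}\,n^{N(j+1)-m}$, with $A_{j,m}$ independent of
$n$. Let $m_n$ be the largest $m\le n$ such that $\max_{j\le m}A_{j,m}\le n$, or
$0$ if there is none. Then $m_n\to\infty$. For fixed $j$ and large $n$ we have
$|g_{n,m_n}^{(j)}|\le n^{1+N(j+1)-m_n}$. Hence $g=\sum_{n\ge1}g_{n,m_n}$ is a
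Schwartz function that equals $U\varphi$ $\rho$-almost everywhere. Thus
$\bPhi\subset\bPsi$. The reverse inclusion is part of Theorem~\ref{T1}.
\end{proof}

When (A) holds, the topologies of $\bPhi$ and $\bPsi$ agree by the open mapping
theorem. By (D) and~\eqref{abs}, the integral~\eqref{ket} converges absolutely
and is continuous on $\bPhi$. This completes the proof of Theorem~\ref{T2}.

\begin{proof}[Proof of Corollary~\ref{C1}]
Let $K$ be the union of $[E_0,\infty)$ and a finite set, and let $F\in\cB_R$. The
function $k\mapsto F(E_0+k^2)$ has exponential type at most $R$ and is bounded by
$|F|_K$ on $\bR$. Bernstein's inequality gives
$|F(E)-F(E')|\le R|E-E'|^{1/2}|F|_K$ for $E,E'\ge E_0$. All other pairs of
distinct points of $K$ are at a distance bounded below. So~\eqref{markov} holds,
and~\eqref{low} implies (A).

Condition (A) implies (D), and hence the bound on $\|\chi_E\|_R$. That bound
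and~\eqref{abs}, applied to $H^m\varphi$ with $m\ge N$, show that $U\varphi$ is
bounded. Finally, suppose that every $U\varphi$ is essentially bounded. The
closed graph theorem then gives~\eqref{baire} with
$\|U\varphi\|_{L^\infty(\rho)}$ on the left. This is all that was used to
derive~\eqref{low} in Proposition~\ref{P:BC}.
\end{proof}

\section{Verification of the Criterion}
\label{A:ex}

Let $T(r;z)$ be the transfer matrix of $hu=zu$ from a fixed point $r_0$ to $r$.
We take $r_0=0$ in Corollary~\ref{C2} and in cases (c) and (d), and $r_0\ge1$ in
cases (a) and (b). The following estimate is well known~\cite{Simon96}.

\begin{proposition}\label{P:pert}
Let $E$ range over a half-line $[E_0,\infty)$, and let $B,R\ge1$. If
$\|T(r;E)\|\le B$ for $r_0\le r\le R$, then $\|\chi_z\|_R\le CB\sqrt R$ for
$|z-E|\le1/(B^2R)$.
\end{proposition}

\begin{proof}
Since $\det T=1$, the matrix $Y=T(r;E)^{-1}T(r;z)$ satisfies
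$\|Y'\|\le B^2|z-E|\,\|Y\|$. Hence $\|T(r;z)\|\le eB$. If $r_0>0$, then
$\chi_z$ and $\chi_z'$ are bounded on $(0,r_0]$ by~\eqref{chi}, uniformly in
these $z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
A power-law bound on $T$ gives (D1) by Proposition~\ref{P:pert}, and hence (C).

Conversely, assume (C). Since $K$ has no isolated points, (D1) holds at every
$E\in K$. Put $v=(\chi,\chi')$. The differential equation gives
$|v(r;z)|\le C(1+|z|)\|\chi_z\|_{r+1}$. By Cauchy's estimate, $v$ and
$\partial_Ev$ are bounded on $K$ by $C(r+E)^N$. The identity
$\chi'\partial_E\chi-\chi\,\partial_E\chi'=\|\chi_E\|_r^2$ and~\eqref{growth}
give a bound of the same form for $1/|v|$ when $r\ge1$. For $r\le1$ it is
elementary.

The vector $v$ is one column of $T$. The other column can be written as
$\mu v+(\chi',-\chi)/|v|^2$ with $\mu(0)=0$. Differentiating gives
$|\mu'|\le CE/|v|^2$. So this column also obeys a power-law bound.
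\end{proof}

\begin{proposition}\label{P:bound}
Let $E$ be an eigenvalue of $H$, and let $L\ge1$ and $0<\eta\le1$. Suppose that
\begin{equation}
 (f,(H-E)f)\ge\eta\|f\|^2\quad\text{for all $f\in\cD(H)$ that vanish on $[0,L]$},
 \label{outer}
\end{equation}
and that $\|\chi_z\|_{L+1}\le B$ for $|z-E|\le1/B$. Then
$\|\chi_E\|^2\le5B^2/\eta$, and every other eigenvalue $E'$ satisfies
\[
 |E-E'|\ge\min\bigl\{\eta/2,\ 1/B,\ \sqrt\eta\,\|\chi_E\|/(7B^2)\bigr\}.
\]
\end{proposition}

\begin{proof}
Use~\eqref{ims} with a function $\zeta$ that rises from $0$ to $1$ on $[L,L+1]$
and has $|\zeta'|\le2$. For $u\in\cD(H)$ this gives
\[
 \eta\|u\|^2\le5\|u\|_{L+1}^2+\|u\|\,\|(H-E)u\| .
\]
The choice $u=\chi_E$ proves the first claim. Suppose now that
$|E-E'|\le\min\{\eta/2,1/B\}$, and take $u=\chi_E-\chi_{E'}$. By orthogonality,
$\|u\|\ge\max\{\|\chi_E\|,\|\chi_{E'}\|\}$. In particular
$\|(H-E)u\|\le\frac\eta2\|u\|$. By Schwarz's lemma,
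$\|u\|_{L+1}\le2B^2|E-E'|$. Hence $\frac\eta2\|\chi_E\|^2\le20B^4|E-E'|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}, cases (a) and (b)]
Here $W$ is uniformly locally integrable on $[1,\infty)$, so $H$ is bounded
below. We shall establish two properties, with constants independent of $E$.
\begin{enumerate}
\item[(1)] For $E\ge0$, $\|T(r;E)\|\le C(r+E)^N$ for all $r\ge r_0$.
\item[(2)] For $E=-\kappa^2$ with $\kappa>0$ small, there are $L\ge r_0$ and
$\eta\in[cL^{-2},\kappa^2]$ such that~\eqref{outer} holds and
$\|T(r;E)\|\le Cr^N$ for $r_0\le r\le L+1$.
\end{enumerate}
These imply (D), as follows. By~\eqref{outer} and the decomposition principle,
the negative spectrum is discrete. So only finitely many points of $K$ are not
covered by (1) or (2), and they satisfy (D2). Proposition~\ref{P:pert} gives (D1)
for $E\ge0$, and also for $E=-\kappa^2$ when $R\le L+1$. When $R>L+1$, we apply
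Proposition~\ref{P:bound} with $B=CL^N$. Since $\|\chi_E\|\ge c$ for bounded $E$,
it gives (D2).

To estimate $T$, let $\omega>0$ be nonincreasing and locally Lipschitz. For a
real solution $u$, the function $\mathcal E=\omega^2u^2+u'^2$ satisfies
$\mathcal E'\le\mathcal E\,|\omega^2+W-E|/\omega$. Hence
\begin{equation}
 \|T(r;E)\|\le(1+\omega(r_0))\Bigl(1+\frac1{\omega(r)}\Bigr)
 \exp\Bigl(\frac12\int_{r_0}^r\frac{|\omega^2+W-E|}{\omega}\,ds\Bigr).
 \label{energy}
\end{equation}

\emph{Case (a).} Choose $A\ge1$ such that $\int_1^xr|W|\,dr\le A\log x$ for
$x\ge2$. Take $\omega^2=|E|+r^{-2}$. The integrand in~\eqref{energy} is at most
$1/s+s|W|+2\kappa$, where $\kappa=0$ if $E\ge0$. So
$\|T(r;E)\|\le C(r+|E|)^Ne^{\kappa r}$, which gives (1).

For (2), put $L=8A\kappa^{-1}\log(1/\kappa)$ and $\eta=\kappa^2/2$. For
$1\le r\le L+1$ we have $e^{\kappa r}\le e\,r^{8A}$, as one sees by treating
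$r\le1/\kappa$ and $r>1/\kappa$ separately. Let $I\subset[L,\infty)$ be an
interval of length $1/\kappa$. For small $\kappa$,
\[
 \int_I|W|\le\frac{A\log(2L)}{L}\le\frac\kappa4,\qquad
 \sup_I|f|^2\le2\kappa\int_I|f|^2+\frac1\kappa\int_I|f'|^2 .
\]
Summing over such intervals gives
$\int|W||f|^2\le\frac{\kappa^2}2\|f\|^2+\frac14\|f'\|^2$ when $f$ vanishes on
$[0,L]$. This proves~\eqref{outer}.

\emph{Case (b).} Write $W-E=w-p$, where $p=E+Zr^{-\beta}$ and
$|w|\le Cr^{-1-\beta/2}$ for $r\ge r_0$. For $E\ge0$, take $\omega^2=p$. The
integrand is then $|w|/\sqrt p\le C/s$, which gives (1).

For $E=-\kappa^2$, let $r_*=(Z/\kappa^2)^{1/\beta}$ be the turning point, and put
\[
 \eta=\kappa/r_*=\sqrt Z\,r_*^{-1-\beta/2}.
\]
Note that $\kappa r_*\to\infty$ as $\kappa\to0$. For $r\ge r_*/2$ we have
$|w|\le C_0\eta$. On $[r_*/2,2r_*]$, $-p'$ is comparable to $\kappa\eta$. Define
$L_0<r_*<L$ by $p(L_0)=\eta$ and $p(L)=-(C_0+1)\eta$. For small $\kappa$ these
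points lie in $[r_*/2,2r_*-1]$, and $L-L_0=O(1/\kappa)$. For $r\ge L$ we have
$W-E\ge\eta$, which gives~\eqref{outer}.

Take $\omega^2=\max\{p,\eta\}$, so that $\omega(r)\ge c/r$. On $[r_0,L_0]$ the
integrand is at most $Cs^{-1}(1-(s/r_*)^\beta)^{-1/2}$. Its integral up to $r$ is
at most $C(1+\log r)$. On $[L_0,L+1]$ the integrand is $O(\sqrt\eta)$, so its
integral is $O((\kappa r_*)^{-1/2})$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}, cases (c) and (d)]
Extend $V$ to $\bR$, periodically in case (c) and by an element of the Fibonacci
subshift in case (d). Let $\widetilde H$ be the whole-line operator and $\Sigma$
its spectrum. We show below that
\begin{equation}
 \|T(r;E)\|\le C(1+r+|E|)^N,\qquad r\ge0,\quad E\in\Sigma .
 \label{line}
\end{equation}

Granting this, let $E\in K$, $R\ge1$ and $d={\rm dist}(E,\Sigma)$. Apply
Proposition~\ref{P:pert} at a point of $\Sigma$ nearest to $E$. It gives an
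$M=C(R+|E|)^N$ such that (D1) holds whenever $d\le1/M$.

Suppose that $d>1/M$. Imposing a Dirichlet condition at $0$ changes the resolvent
of $\widetilde H$ by an operator of rank one. So $H$ has at most one point of
spectrum in each gap of $\Sigma$. Thus $E$ is an eigenvalue at distance at least
$d$ from the rest of $K$. Extend $\chi_E$ by zero and put
$f=(\widetilde H-E)^{-1}\chi_E$. Integration by parts gives
\[
 \|\chi_E\|^2=(\chi_E,(\widetilde H-E)f)=-f(0)
 \le C(\|\widetilde Hf\|+\|f\|)\le C\Bigl(1+\frac{1+|E|}{d}\Bigr)\|\chi_E\| .
\]
Hence (D2) holds, after increasing $C$ and $N$.

It remains to prove~\eqref{line}. Over intervals of bounded length, transfer
matrices have norm $O(\sqrt{1+|E|})$ for $E\in\Sigma$. In case (c), the monodromy
matrix $S$ has $|{\rm tr}\,S|\le2$ on $\Sigma$. The Cayley--Hamilton theorem then
gives $\|S^n\|\le n(1+\|S\|)$, and~\eqref{line} follows.

In case (d) we follow S\"ut\H o and Iochum--Testard~\cite{Suto}, keeping track of
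the energy. Define words by $s_{-1}=0$, $s_0=1$ and $s_{n+1}=s_ns_{n-1}$. Their
transfer matrices satisfy $S_{n+1}=S_{n-1}S_n$. The half-traces $x_n$ of the
$S_n$ obey $x_{n+1}=2x_nx_{n-1}-x_{n-2}$, and
\[
 \Lambda=x_{n+1}^2+x_n^2+x_{n-1}^2-2x_{n+1}x_nx_{n-1}
\]
does not depend on $n$. By~\cite{DFG}, $\Sigma$ is the set of energies for which
$(x_n)$ is bounded.

We need a bound that is uniform in $E$. On $\Sigma\subset[0,\infty)$ we have
$|x_{-1}|=|\cos\sqrt E|\le1$. The functions $x_0$ and $x_1$, and hence $\Lambda$,
are bounded on $[0,\infty)$. If $|x_{n-1}|\le1$ while $|x_n|,|x_{n+1}|>1$, then
induction gives $|x_{j+2}|>|x_{j+1}x_j|$ for $j\ge n$, and the sequence is
unbounded. So for $E\in\Sigma$, both neighbors of a term with $|x_n|>1$ have
modulus at most $1$. For such a term $x_n^2-2|x_n|\le\Lambda$. Therefore
$|x_n|\le C$ uniformly in $n$ and in $E\in\Sigma$.

Let $\Gamma_n$ be the absolutely convex hull of the identity, $S_{n-1}$, $S_n$
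and $S_{n+1}$. By the Cayley--Hamilton theorem and its polarized form, the
product of any two of these four matrices is a linear combination of the four.
The coefficients are fixed polynomials in $x_{n-1},x_n,x_{n+1}$. Hence there is a
$C_1\ge1$ such that $\Gamma_n\Gamma_n\subset C_1\Gamma_n$ and
$\Gamma_{n+1}\subset C_1\Gamma_n$.

The prefix of length $j$ of the Fibonacci word has the form
$s_{n_q}\cdots s_{n_1}$ with $0\le n_1<\dots<n_q=O(\log j)$. Descending induction
on the index gives
\[
 T(j;E)=S_{n_1}\cdots S_{n_q}\in C_1^{2n_q}\,\Gamma_0 .
\]
This proves~\eqref{line}.
\end{proof}

\begin{proof}[Proof of the last part of Theorem~\ref{T3}]
Since $V\ge0$ and $V\to0$, we have $K=[0,\infty)$. Since $W\ge0$, both $\chi_0$
and $\chi_0'$ are positive for $r>0$. Given $\gamma>1$, choose $r_1$ such that
$W\ge\gamma(\gamma-1)/r^2$ for $r\ge r_1$. By Sturm comparison,
$\chi_0\ge A_1r^\gamma+A_2r^{1-\gamma}$ there, where the right-hand side has the
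same Cauchy data as $\chi_0$ at $r_1$. These data are positive, so $A_1>0$. Thus
$\chi_0$ grows faster than every power, and Theorem~\ref{T1}(iv) applies.
\end{proof}

\begin{proposition}\label{P:GL}
Neither of~\eqref{low} and~\eqref{markov} implies the other. Moreover, there is a
Hamiltonian with dense pure point spectrum in $[0,1]$ for which
$U\bPhi=\cS([0,\infty))$.
\end{proposition}

\begin{proof}
The repulsive Coulomb potential has $K=[0,\infty)$, so it
satisfies~\eqref{markov}. By Theorems~\ref{T2} and~\ref{T3} it
violates~\eqref{low}.

For the other two claims we use the Gelfand--Levitan theorem~\cite{GL}. A
positive measure that differs from $\pi^{-1}\sqrt E\,\one_{E>0}\,dE$ by a finite
signed measure of compact support is the measure $\rho$ of some continuous
potential, with $l=0$.

First replace the free measure on $[0,1]$ by
$\sum_{n\ge1}8^{-n}\sum_{j=0}^{2^n}\delta_{j2^{-n}}$. Then~\eqref{low} holds with
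$N=3$, and Corollary~\ref{C1} applies.

Next add to the free measure the masses $4^{-n}$ at the points $e_n=-2+2^{-n}$,
$n\ge1$. Then~\eqref{low} holds with $N=2$. Consider
\[
 F_q(z)=\cos(2q^2\sqrt z)\,\Bigl(\frac{\sin\sqrt z}{\sqrt z}\Bigr)^{2q}\,
 \prod_{n=1}^q(z-e_n)\ \in\ \cB_{2q^2+2q}.
\]
We have $|F_q|\le3^q\le|F_q(-2)|$ on $[0,\infty)$, and $|F_q(e_n)|\le|F_q(-2)|$
for all $n$. Hence $|F_q(-2)-F_q(e_q)|=|F_q|_K$, although the two points are only
$2^{-q}$ apart. For large $q$ this contradicts~\eqref{markov}.
\end{proof}

\end{document}
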